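\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\Fk}{\mathcal F_k}
\newcommand{\Ei}{\mathcal E}
\newcommand{\Lap}{\widetilde\Delta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Zero-Free Functions Whose Derivative Omits a Value]
{Growth of Zero-Free Functions in the Unit Disc Whose Derivative Omits a Value}
\author{Claude}
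\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shea and Sons showed in 1986 that a holomorphic function $f$ in the unit disc
with $f\ne0$ and $f'\ne1$ satisfies
\[
 \alpha(f)=\limsup_{r\to1^-}\frac{T(r,f)}{\log(1/(1-r))}\leq2,
\]
and that $\alpha(f)\leq7$ if poles are allowed.  Sons asked whether $2$ is best
possible.  We show that it is not.  More generally, for each $k\geq1$ there is
$c_k>0$ such that
\[
 \alpha(f)\leq k+1-c_k
\]
whenever $f$ has finitely many zeros and poles and $f^{(k)}-1$ has finitely many
zeros.  For functions with poles we lower the bound $7$ to $19/3$, and to $3$ if
the poles are simple.  We also construct a holomorphic function with $f\ne0$,
$f'\ne1$ and $\alpha(f)\geq1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A zero-free meromorphic function in the plane is constant as soon as one of its
derivatives omits a finite nonzero value.  In the unit disc the same hypotheses
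only restrict the growth of the function.  This paper is about the size of that
restriction.

Let $\D=\{z\in\C:|z|<1\}$.  The symbols $T(r,f)$, $m(r,a,f)$ and $N(r,a,f)$ have
their usual meaning in Nevanlinna theory \cite{Hayman1964}.  For $f$
meromorphic in $\D$, put
\[
 L(r)=\log\frac1{1-r},
 \qquad
 \alpha(f)=\limsup_{r\to1^-}\frac{T(r,f)}{L(r)}.
\]
We write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$, and we denote the mean of a
function $\varphi$ over the circle $|z|=r$ by $\mean{\varphi}_r$.  The notation
$f\ne a$ means that $f$ omits the value $a$.

The theorem in the plane is due to Hayman \cite{Hayman1959}.  The corresponding
normality criterion for holomorphic functions had been found by Miranda in 1935
\cite{Miranda1935}.  In the disc, the error terms in Hayman's argument can be as
large as a multiple of $L(r)$, so the natural conclusion is a bound for
$\alpha(f)$.  In 1986, Shea and Sons \cite{SheaSons1986} obtained two such
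bounds:
\begin{align}
 \alpha(f)&\leq2\qquad\text{if }f\ne0,\infty\text{ and }f'\ne1\text{ in }\D,
 \label{eq:SS2}\\
 \alpha(f)&\leq7\qquad\text{if }f\ne0\text{ and }f'\ne1\text{ in }\D.
 \label{eq:SS7}
\end{align}
Gunsul \cite{Gunsul2011} later studied functions with $\alpha(f)<+\infty$ under
the additional hypothesis $m(r,\infty,f'/f)=o(T(r,f))$.  The following questions
form Problem~1.39 in the collection of Hayman and Lingham
\cite{HaymanLingham2019}, who report no progress on them.

\medskip
\noindent\textbf{Sons' problem.}
(a) Is the constant $2$ in \eqref{eq:SS2} best possible?
(b) What is the best possible constant in \eqref{eq:SS7}?

\medskip
The case $k=1$ of our first theorem shows that the answer to (a) is no.

\begin{theorem}\label{thm:main}
For every positive integer $k$ there is a constant $c_k>0$ with the following
property.  If $f$ is meromorphic in $\D$ with finitely many zeros and poles, and
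$f^{(k)}-1$ has finitely many zeros, then
\begin{equation}\label{eq:main}
 \alpha(f)\leq k+1-c_k.
\end{equation}
\end{theorem}

The constant $c_k$ is independent of $f$.  It comes from a compactness argument,
and we obtain no numerical value for it.

Our second theorem shows that the constant in \eqref{eq:SS7} is not best
possible either.  Here the improvement is explicit.

\begin{theorem}\label{thm:meromorphic}
Let $f$ be meromorphic in $\D$, and suppose that $f$ and $f'-1$ have finitely
many zeros.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One has $\alpha(f)\leq19/3$.
\item If all but finitely many poles of $f$ are simple, then $\alpha(f)\leq3$.
\end{enumerate}
\end{theorem}

Neither theorem assumes that $\alpha(f)$ is finite.  The third theorem limits
any further improvement.

\begin{theorem}\label{thm:example}
There is a holomorphic function $f$ in $\D$ with $f\ne0$, $f'\ne1$ and
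$\alpha(f)\geq1$.
\end{theorem}

Thus the best constants $\alpha_{\mathrm a}$ in \eqref{eq:SS2} and
$\alpha_{\mathrm b}$ in \eqref{eq:SS7} satisfy
\[
 1\leq\alpha_{\mathrm a}<2,
 \qquad
 \alpha_{\mathrm a}\leq\alpha_{\mathrm b}\leq\frac{19}3.
\]
We do not determine either constant exactly.  In particular, part~(b) of Sons'
problem remains open.

Theorem~\ref{thm:main} also bears on Problem~1.38(b) of
\cite{HaymanLingham2019}.  For $f$ with finitely many zeros and poles, that
problem asks how far the condition $\alpha(f)>\frac12k(k+1)+1$ can be relaxed
if a nonconstant linear differential polynomial of order $k$ in $f$, with small
coefficients, is to take every finite nonzero value infinitely often.  For the
$k$th derivative we obtain the following condition.

\begin{corollary}\label{cor:values}
Let $f$ be meromorphic in $\D$ with finitely many zeros and poles.  If
$\alpha(f)>k+1-c_k$, then $f^{(k)}$ takes every value $b\in\C\setminus\{0\}$
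infinitely often.
\end{corollary}

\begin{proof}
Otherwise $f/b$ would contradict Theorem~\ref{thm:main}.
\end{proof}

Section~\ref{sec:preliminaries} contains the estimates for logarithmic
derivatives.  There we use a device from Nadi's solution of the neighbouring
Problem~1.40 \cite[Lemma~3.3]{Nadi2026}: all the logarithmic derivatives are
bounded by one function before any mean is taken.  Together with Jensen's
formula, this gives $\alpha(f)\leq k+1$.  The main work is to exclude near
equality.  Near equality produces, after rescaling, a function in a half-plane
which satisfies a differential inequality at every point.  We show in
Section~\ref{sec:half-plane} that no such function exists, and we carry out the
reduction in Section~\ref{sec:main-proof}.  Theorem~\ref{thm:meromorphic} is
proved in Section~\ref{sec:meromorphic}, and Theorem~\ref{thm:example} in
Appendix~\ref{sec:example}.

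\section{Logarithmic derivatives and normality}\label{sec:preliminaries}

Rational functions have $\alpha(f)=0$ and may be ignored.  Fix $k\geq1$ and a
meromorphic function $f$ in $\D$ which is not rational.  Put
\begin{equation}\label{eq:Y}
 q_j=\frac{f^{(k+j)}}{f^{(k)}-1}\quad(1\leq j\leq3),
 \qquad
 Y=1+|q_1|+\sum_{i=0}^{k+2}\left|\frac{f^{(i+1)}}{f^{(i)}}\right|.
\end{equation}
Telescoping products give $|q_j|\leq Y^j$, and $|f^{(i)}/f|\leq Y^i$ for
$i\leq k+3$.  Since
\[
 \frac{q_j}f=\frac{f^{(k)}}f\,q_j-\frac{f^{(k+j)}}f,
\]
we have the pointwise estimate
\begin{equation}\label{eq:q-bound}
 |q_j|\leq2Y^j\min\{1,Y^k|f|\}\qquad(1\leq j\leq3).
\end{equation}

We shall use two forms of the lemma on the logarithmic derivative.  The first
is Nevanlinna's \cite[Chapter~2]{Hayman1964}.  The second is due to Gol'dberg
and Grinshtein; see \cite[Theorem~3.2.2]{CherryYe2001}.

\begin{theorem}\label{thm:LLD}
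Let $g$ be nonconstant and meromorphic in $\D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a set $X\subset(0,1)$ with $\int_X\dd r/(1-r)<+\infty$ such that
\[
 m(r,\infty,g'/g)=O\bigl(\log^+T(r,g)+L(r)\bigr)\qquad(r\to1^-,\ r\notin X).
\]
\item There is a constant $C=C(g)$ such that
\[
 \mean{|g'/g|^{1/2}}_r\leq C\left(\frac{1+|T(s,g)|}{s-r}\right)^{1/2}
 \qquad\left(\tfrac12<r<s<1\right).
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:Y}
If $T(r,f)=O(1+\mean{\log Y}_r)$ as $r\to1^-$, then
\begin{equation}\label{eq:Y-mean}
 \mean{\log^+\bigl((1-r)Y\bigr)}_r=o(L(r)).
\end{equation}
In particular, $\mean{\log Y}_r\leq(1+o(1))L(r)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:LLD}(a) and the inequality
$T(r,g')\leq2T(r,g)+m(r,\infty,g'/g)+O(1)$ repeatedly.  Outside a set $X$ with
$\int_X\dd r/(1-r)<+\infty$, we obtain
\[
 T(r,f^{(i)})=O\bigl(T(r,f)+L(r)\bigr)\quad(i\leq k+2),
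 \qquad
 \mean{\log Y}_r=O\bigl(\log^+T(r,f)+L(r)\bigr).
\]
By the hypothesis, $T(r,f^{(i)})=O(L(r))$ for $0\leq i\leq k+2$ and $r\notin X$.
For $r$ close to $1$, the interval $[r,(1+r)/2]$ is not contained in $X$.  By
monotonicity, the same bound therefore holds without an exceptional set.
Theorem~\ref{thm:LLD}(b), with $s=(1+r)/2$, now gives
$\mean{((1-r)Y)^{1/2}}_r=O(L(r)^{1/2})$.  By concavity of the logarithm,
\[
 \mean{\log^+\bigl((1-r)Y\bigr)}_r
 \leq2\log\Bigl(1+\mean{((1-r)Y)^{1/2}}_r\Bigr)=O(\log L(r)).\qedhere
\]
\end{proof}

For a domain $\Omega$, let $\Fk(\Omega)$ be the family of holomorphic functions
$F$ in $\Omega$ with $F\ne0$ and $F^{(k)}\ne1$.

\begin{theorem}[Miranda \cite{Miranda1935}; see also \cite{Drasin1969}]
\label{thm:Miranda}
Every sequence in $\Fk(\Omega)$ has a subsequence which converges locally
uniformly to a holomorphic function or to $\infty$.
\end{theorem}

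By Hurwitz's theorem, a holomorphic limit $G$ satisfies $G\ne0$ or $G\equiv0$,
and also $G^{(k)}\ne1$ or $G^{(k)}\equiv1$.  It follows that there are constants
$K_0=K_0(k)\geq1$ and $C(k,t)$ such that, for all $F\in\Fk(\D)$,
\begin{align}
 |F^{(k)}(0)|&\leq\tfrac12
 &&\text{if }\log|F(0)|\leq-K_0,\label{eq:normal-small}\\
 |F'(0)/F(0)|&\leq C(k,t)
 &&\text{if }\bigl|\log|F(0)|\bigr|\leq t.\label{eq:normal-gradient}
\end{align}

\section{A differential inequality in the half-plane}\label{sec:half-plane}

Let $\Hp=\{z=x+iy:y>0\}$, with the hyperbolic metric $|\mathrm dz|/y$.

\begin{proposition}\label{prop:half-plane}
There are no $F\in\Fk(\Hp)$ and $c>0$ such that
\begin{equation}\label{eq:lower-bound}
 y\left|\frac{F^{(k+1)}(z)}{F^{(k)}(z)-1}\right|
 \geq c\min\left\{1,\frac{|F(z)|}{y^k}\right\}
 \qquad\text{for all }z\in\Hp.
\end{equation}
\end{proposition}

In Step~2 below we compare $F$ with a polynomial by integrating through a
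logarithmic tract of $F^{(k)}$.  This technique is familiar from Langley's work
in the plane; see \cite{Langley2003}.

\begin{proof}
Suppose that \eqref{eq:lower-bound} holds.  Write
\[
 F^{(k)}-1=e^h,\qquad u=\log\frac{|F|}{y^k},\qquad
 F_z(\zeta)=\frac{F(x+y\zeta)}{y^k}.
\]
Then $F_z\in\Fk(\Hp)$ and $\log|F_z(i)|=u(z)$.  By \eqref{eq:normal-small},
\begin{equation}\label{eq:tract-u}
 u>-K_0\qquad\text{wherever }\re h<-\log2.
\end{equation}
By \eqref{eq:lower-bound}, $h'$ has no zeros, and $y|h'|\geq c_0=ce^{-K_0}$
where $u\geq-K_0$.  Since the hyperbolic metric is complete, we have the
following lifting property.  A branch of $h^{-1}$ can be continued along a line
segment for as long as the lifted path stays in $\{u\geq-K_0\}$, and the
hyperbolic length of the lift is at most $1/c_0$ times the length of the
segment.

\medskip
\noindent\emph{Step 1.  The function $\re h$ is unbounded above and below on
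every half-disc $\Hp\cap\{|z-x_0|<\rho\}$ with $x_0$ real.}

Otherwise Fatou's theorem shows that $h$ has a finite nontangential limit at
almost every point of the diameter.  At such a point, $yh'\to0$ along the
vertical line by Cauchy's estimate, and $k$ integrations show that $F$ has a
finite nontangential limit.  This limit is $0$ by \eqref{eq:lower-bound}.
Privalov's uniqueness theorem then gives $F\equiv0$, which is false.

\medskip
\noindent\emph{Step 2.  The function $u$ is unbounded above on the set
$\{\re h=-1\}$.}

By Step~1, the set $\{\re h<-\log2\}$ is not empty.  By \eqref{eq:tract-u} and
the lifting property, $h$ maps each of its components conformally onto
$\Pi=\{\re w<-\log2\}$.  Fix one component, let $\phi\colon\Pi\to\Hp$ be the
inverse map, and put $\Omega=\phi(\{\re w<-1\})$.  The closure of $\Omega$ in
$\Hp$ is $\phi(\{\re w\leq-1\})$, and $\re h=-1$ on $\Hp\cap\partial\Omega$.

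We first show that $u$ is unbounded above on $\Omega$.  Suppose that $u\leq C$
there, and let $z_n=x_n+iy_n=\phi(-n-1)$.  A subsequence of $(F_{z_n})$ converges
to a holomorphic function $G$ with $G^{(k)}(i)=1$.  Hence $G^{(k)}\equiv1$.
Along this subsequence, any given compact connected subset of $\Hp$ containing
$i$ is eventually mapped into $\Omega$ by $\zeta\mapsto x_n+y_n\zeta$.  Therefore
$|G(\zeta)|\leq e^C(\im\zeta)^k$ in $\Hp$.  This is impossible for a polynomial
of degree $k$.

Next, for $z=\phi(w)$, define
\[
 J(z)=\frac1{(k-1)!}\int_0^\infty
 \bigl(z-\phi(w-t)\bigr)^{k-1}e^{w-t}\phi'(w-t)\dd t.
\]
If $d$ is the distance from $w$ to $\partial\Pi$, then the hyperbolic distance in
$\Pi$ from $w$ to $w-t$ is $\log(1+t/d)$.  The Schwarz--Pick lemma gives
\[
 |z-\phi(w-t)|\leq\frac{ty}d,
 \qquad
 |\phi'(w-t)|\leq\frac{\im\phi(w-t)}{d+t}\leq\frac yd.
\]
Thus the integral converges locally uniformly, and it is Cauchy's formula for a
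$k$-fold primitive of $e^h$.  So $P=F-J$ is a polynomial of degree $k$.  Since
$d>1/4$ when $\re w\leq-1$,
\begin{equation}\label{eq:F-P}
 |F-P|\leq(4y)^k\qquad\text{on }\Hp\cap\overline\Omega.
\end{equation}

We can therefore choose $z_0=x_0+iy_0\in\Omega$ for which $\tau=|P(z_0)|/y_0^k$ is
as large as we please.  Put $\gamma=\pi/(4k)$, and consider the $k+1$ rays from
$z_0$ with arguments $-3\pi/4+2j\gamma$, where $0\leq j\leq k$.  The direction
from $z_0$ to a zero of $P$ makes an angle less than $\gamma$ with at most one of
them.  Hence $|P|\geq|P(z_0)|\sin^k\gamma$ on one of the rays.  It follows that
\[
 |P|/y^k\geq\tau\sin^k\gamma
\]
on the part of this ray in $\Hp$, and also on a small half-disc centred at the
point where the ray meets the real axis.  The union of these two sets is
connected and contains $z_0$.  By Step~1, it is not contained in $\Omega$.  It
therefore contains a point of $\Hp\cap\partial\Omega$, and there
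$e^u\geq\tau\sin^k\gamma-4^k$ by \eqref{eq:F-P}.

\medskip
\noindent\emph{Step 3.  Put $W=F\,(h')^ke^{-h}$.  If $u(z_n)\to+\infty$ and
$|W(z_n)|\geq2$, then the four functions}
\begin{equation}\label{eq:four}
 \frac1{yh'},\qquad\frac{h''}{(h')^2},\qquad\frac{F'}{Fh'},\qquad\frac1W
\end{equation}
\emph{tend to $0$ along $(z_n)$.}

By Theorem~\ref{thm:Miranda}, $F_{z_n}\to\infty$ locally uniformly.  Hence
$u\geq0$ on hyperbolic discs about $z_n$ whose radii tend to infinity.  Put
$w_n=h(z_n)$.  By the lifting property, the branch $\phi_n$ of $h^{-1}$ with
$\phi_n(w_n)=z_n$ extends to a disc $|w-w_n|<\rho_n$, where $\rho_n\to\infty$.
It is univalent and takes values in $\Hp$.  Schwarz's lemma gives
$y_n|h'(z_n)|\geq\rho_n/2$.  Koebe's distortion theorem gives
$h'(z_n)(\phi_n(w_n+w)-z_n)\to w$, and therefore
\[
 h\left(z_n+\frac\zeta{h'(z_n)}\right)-w_n\longrightarrow\zeta,
\]
locally uniformly in $\C$.  This proves the assertion for the first two
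functions in \eqref{eq:four}.

For the other two, it suffices to prove convergence along a subsequence of any
given subsequence.  We may thus assume that $1/W(z_n)\to\beta$, where
$|\beta|\leq1/2$.  The functions
\[
 G_n(\zeta)=\frac{F(z_n+\zeta/h'(z_n))}{F(z_n)}
\]
have no zeros, and $G_n(0)=1$.  Since $|F(h')^k|=e^u(y|h'|)^k\to\infty$ along
$(z_n)$, we have $G_n^{(k)}(\zeta)\to\beta e^\zeta$.  Hence
\[
 G_n(\zeta)=\beta e^\zeta+Q_n(\zeta)+o(1)
\]
locally uniformly, with polynomials $Q_n$ of degree less than $k$ and
$Q_n(0)\to1-\beta$.  The coefficients of $Q_n$ are bounded.  Otherwise, after
division by the largest coefficient, a subsequence of $(G_n)$ would converge to a
nonzero polynomial vanishing at $0$, contrary to Hurwitz's theorem.

A subsequence of $(G_n)$ therefore converges to a zero-free function
$G=\beta e^\zeta+Q$ with $G(0)=1$.  Since $G$ has exponential type,
$G=e^{\lambda\zeta}$ for some $\lambda$, and
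$\lambda^ke^{\lambda\zeta}=\beta e^\zeta$.  Thus $\lambda=\beta=1$ or
$\lambda=\beta=0$.  The first case is excluded by $|\beta|\leq1/2$.  So
$1/W(z_n)\to0$ and $G_n'(0)\to0$, as required.

\medskip
\noindent\emph{Step 4.  The contradiction.}

By Step~3, there is $u_*\geq0$ such that the functions in \eqref{eq:four} have
modulus at most $1/(8(k+1))$ on the set
\[
 \Sigma=\{u\geq u_*,\ |W|\geq2\}.
\]
In particular, $|W|\geq16$ on $\Sigma$.  By Step~2, choose $z_0=x_0+iy_0$ with
$\re h(z_0)=-1$ and with $u_0=u(z_0)>2u_*$ large.  By
Theorem~\ref{thm:Miranda}, $|F_{z_0}|>1$ on $|\zeta-i|<3/4$.  Harnack's
inequality and Cauchy's estimate give $\re h\leq Cu_0$ on $|z-z_0|<y_0/2$, where
$C$ depends only on $k$.  By the Borel--Carath\'eodory inequality and
\eqref{eq:lower-bound},
\[
 c\leq y_0|h'(z_0)|\leq C'u_0.
\]
Since $\log|W(z_0)|=u_0+k\log(y_0|h'(z_0)|)+1$, we have
$\log2\leq\log|W(z_0)|\leq2u_0$ when $u_0$ is large enough.

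Define $z(t)$ by $z(0)=z_0$ and $h(z(t))=h(z_0)+t$.  While $z(t)\in\Sigma$,
\[
 \left|\frac{\mathrm du}{\mathrm dt}\right|
 \leq\left|\frac{F'}{Fh'}\right|+\frac k{y|h'|}\leq\frac18,
 \qquad
 \frac{\mathrm d}{\mathrm dt}\log|W|
 =\re\left(\frac{F'}{Fh'}+\frac{kh''}{(h')^2}\right)-1\leq-\frac12.
\]
As long as $t\leq4u_0$ and the path has stayed in $\Sigma$, we have
$u\geq u_0/2>u_*$ and $|W|\geq16$, so the path lies in the interior of $\Sigma$.
By the lifting property, it exists and remains in $\Sigma$ up to $t=4u_0$.  At
that time $\log|W|\leq0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

Let $f$ satisfy the hypotheses of Theorem~\ref{thm:main}, and assume that $f$ is
not rational.  In this section $C$ denotes positive constants depending only on
$k$, whereas the terms $O(1)$ and $o(L(r))$ may depend on $f$.  Put
\[
 \delta(z)=\frac{1-|z|^2}2,\qquad
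 \Lap=\delta^2\Delta,\qquad
 \mathrm dA=\frac{\mathrm dx\,\mathrm dy}{\delta^2}.
\]
The hyperbolic metric of $\D$ is $|\mathrm dz|/\delta$.  We have
$|\nabla\delta|\leq1$, $\Lap\log(1/\delta)=1$, and
$(1-|z|)/2\leq\delta\leq1-|z|$.

Choose $r_0\in(1/2,1)$ so that
\[
 f_z(\zeta)=\frac{f(z+\delta(z)\zeta)}{\delta(z)^k}
\]
belongs to $\Fk(\D)$ whenever $r_0\leq|z|<1$.  The functions and sets introduced
below are considered on this annulus.  Define
\[
 I_r(\varphi)=\frac1{2\pi}\int_{r_0<|z|<r}\varphi(z)\log\frac r{|z|}\dd A(z),
\]
and write $I_r(X)=I_r(\mathbf 1_X)$ for a set $X$.  For a $C^2$ function $V$ on
the annulus, Green's formula gives
\begin{equation}\label{eq:Green}
 \mean V_r=I_r(\Lap V)+O(1).
\end{equation}
In particular, $I_r(1)=L(r)+O(1)$.  With $q_1$ as in \eqref{eq:Y}, put
\[
 u=\log\frac{|f|}{\delta^k},\qquad
 v=\log(\delta|q_1|),\qquad
 D(r)=(k+1)L(r)-T(r,f).
\]
Then $\Lap u=k$, and $\Lap v=-1$ away from the zeros of $f^{(k+1)}$.  Also,
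\begin{equation}\label{eq:grad-u}
 u(z)=\log|f_z(0)|,\qquad
 \delta|\nabla u|\leq\left|\frac{f_z'(0)}{f_z(0)}\right|+k.
\end{equation}

We need one more consequence of normality.  Let $K=36k^2$.

\begin{lemma}\label{lem:polynomial}
There is $K_1=K_1(k)>0$ with the following property.  Let $F\in\Fk(\D)$ satisfy
$-2K\leq\log|F(0)|\leq-K$.  If $F^{(k+1)}$ has no zeros in $|\zeta|<1/2$ and
\[
 |F^{(k+1)}(0)|\leq e^{-K_1}|F^{(k)}(0)-1|,
\]
then $|F'(0)/F(0)|\leq2k$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $K_1\to\infty$.  By
Theorem~\ref{thm:Miranda}, a subsequence converges to a zero-free holomorphic
function $G$ with $G^{(k+1)}(0)=0$ and $|G'(0)/G(0)|\geq2k$.  Hurwitz's theorem
gives $G^{(k+1)}\equiv0$.  But a polynomial of degree at most $k$ without zeros
in $\D$ satisfies $|G'(0)/G(0)|\leq k$.
\end{proof}

Fix a concave $C^2$ function $\psi$ such that $\psi(t)=t$ for $t\leq-2K$, $\psi$
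is constant for $t\geq-K$, and $\psi''\geq-2/K$.  Then $\psi'\geq0$ and
\begin{equation}\label{eq:psi}
 -t^--2K\leq\psi(t)\leq-t^-.
\end{equation}
Put
\[
 w=\psi(u)-K_1-1,\qquad
 S=\{v<w-1\},\qquad
 E=\{-K_0-2\leq u\leq-K_0\}.
\]
Outside $S$, the function $f$ satisfies the disc analogue of
\eqref{eq:lower-bound}.  Rescaling at points of $E$ will give a nondegenerate
limit.  The next proposition shows that $S$ is small and $E$ is large when $D(r)$
is small.

\begin{proposition}\label{prop:deficit}
As $r\to1^-$,
\begin{equation}\label{eq:deficit}
 I_r(S)\leq CD(r)+o(L(r)),
 \qquad
 L(r)-D(r)\leq CI_r(E)+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Since $f$ has finitely many zeros and poles and $f^{(k)}-1$ has finitely many
zeros, Jensen's formula gives
\begin{equation}\label{eq:Jensen}
 T(r,f)=m(r,0,f)+O(1),\qquad
 \mean{\log|q_1|}_r=N(r,0,f^{(k+1)})+O(1).
\end{equation}
By \eqref{eq:q-bound}, $|q_1|\leq2Y^{k+1}\min\{1,|f|\}$.  Hence
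$T(r,f)\leq(k+1)\mean{\log Y}_r+O(1)$, and Lemma~\ref{lem:Y} applies.  Estimate
\eqref{eq:q-bound} also gives $v+u^-\leq(k+1)\log^+(\delta Y)+\log2$, so
\begin{equation}\label{eq:v-plus-u}
 \mean{(v+u^-)^+}_r=o(L(r)).
\end{equation}
Since $\log^+(1/|f|)\leq u^-+k\log(1/\delta)$,
\begin{equation}\label{eq:u-minus}
 \mean{u^-}_r\geq L(r)-D(r)-O(1).
\end{equation}
Combining \eqref{eq:Jensen}, \eqref{eq:v-plus-u} and \eqref{eq:u-minus}, we
obtain
\begin{equation}\label{eq:zeros}
 N(r,0,f^{(k+1)})=L(r)+\mean v_r+O(1)\leq D(r)+o(L(r)).
\end{equation}

Let $Z$ be the set of $z$ for which $f^{(k+1)}$ has a zero $b$ with
$|b-z|<\delta(z)/2$.  The points $z$ associated with one zero $b$ form a set of
hyperbolic area at most $C$.  If such a point satisfies $|z|<r$, and
$r'=(3+r)/4$, then
\[
 \log\frac r{|z|}\leq2(1-|z|)\leq8(r'-|b|)\leq8\log\frac{r'}{|b|}.
\]
Since $D(r')\leq D(r)+O(1)$, estimate \eqref{eq:zeros} gives
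\begin{equation}\label{eq:Z}
 I_r(Z)\leq CN(r',0,f^{(k+1)})+O(1)\leq CD(r)+o(L(r)).
\end{equation}

We have $\Lap w=k\psi'(u)+\psi''(u)\delta^2|\nabla u|^2$.  By
\eqref{eq:normal-gradient} and \eqref{eq:grad-u}, $\Lap w\geq-C$ everywhere.
Suppose that $z\notin Z$ and $v(z)<w(z)+1$.  Then $v(z)<-K_1$.  If
$\psi''(u(z))\ne0$, Lemma~\ref{lem:polynomial} applies to $f_z$ and gives
$\delta|\nabla u|\leq3k$ at $z$.  Consequently,
\begin{equation}\label{eq:Lap-w}
 \Lap w\geq-\frac{18k^2}K=-\frac12\qquad\text{on }\{v<w+1\}\setminus Z.
\end{equation}

Fix a convex $C^2$ function $\chi$ with $\chi(t)=0$ for $t\leq-1$ and
$\chi(t)=t$ for $t\geq1$, and form the regularized maximum
\[
 V=w+\chi(v-w).
\]
Near a zero of $f^{(k+1)}$ we have $V=w$, so $V$ is $C^2$ on the annulus.  Since
$0\leq\chi'\leq1$ and $\chi''\geq0$, estimate \eqref{eq:Lap-w} gives
\[
 1+\Lap V\geq\bigl(1-\chi'(v-w)\bigr)\bigl(1+\Lap w\bigr)
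 \geq\tfrac12\mathbf 1_S-C\mathbf 1_Z.
\]
On the other hand, $V\leq\max\{v,w\}+1\leq(v+u^-)^+-u^-+1$ by \eqref{eq:psi}.
Hence \eqref{eq:Green}, \eqref{eq:v-plus-u} and \eqref{eq:u-minus} yield
\[
 \tfrac12I_r(S)-CI_r(Z)\leq L(r)+\mean V_r+O(1)\leq D(r)+o(L(r)).
\]
Together with \eqref{eq:Z}, this proves the first estimate in
\eqref{eq:deficit}.

For the second, put $V_1=\chi(-u-K_0-1)$.  This function differs from $u^-$ by a
bounded function.  By \eqref{eq:normal-gradient} and \eqref{eq:grad-u},
\[
 \Lap V_1=-k\chi'+\chi''\delta^2|\nabla u|^2\leq C\mathbf 1_E.
\]
Now apply \eqref{eq:Green} and \eqref{eq:u-minus}.
\end{proof}

Let $B(a,R)$ be the hyperbolic disc with centre $a$ and radius $R$.

\begin{lemma}\label{lem:selection}
For every $R>0$ there is a constant $C_R$, depending only on $R$ and $k$, with
the following property.  If $0<\eta<1/2$ and $\alpha(f)>k+1-\eta$, then there are
points $a\in E$ arbitrarily close to the unit circle such that
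$B(a,R)\subset\{|z|>r_0\}$ and
\[
 A\bigl(S\cap B(a,R)\bigr)\leq C_R\eta.
\]
\end{lemma}

\begin{proof}
There are radii $r$ arbitrarily close to $1$ with $D(r)\leq\eta L(r)$.  By
Proposition~\ref{prop:deficit}, those close enough to $1$ satisfy
\begin{equation}\label{eq:S-E}
 I_r(S)\leq C\eta L(r),\qquad I_r(E)\geq L(r)/C.
\end{equation}
Fix any $\rho<1$ such that $B(a,R)\subset\{|z|>r_0\}$ for $|a|>\rho$, and let
\[
 E_r=\{a\in E:|a|>\rho,\ \delta(a)\geq2e^R(1-r)\}.
\]
The two annuli removed from $E$ make bounded contributions to $I_r(E)$, so
$I_r(E_r)=I_r(E)-O(1)$ as $r\to1^-$.

Let $a\in E_r$ and $z\in B(a,R)$.  Since $\log\delta$ is $1$-Lipschitz in the
hyperbolic metric, $1-|z|\geq e^{-R}\delta(a)\geq2(1-r)$.  Therefore
\[
 \log\frac r{|a|}\leq4\delta(a)\leq4e^R(1-|z|)\leq8e^R(r-|z|)
 \leq8e^R\log\frac r{|z|}.
\]
Fubini's theorem now gives
\[
 I_r(E_r)\inf_{a\in E_r}A\bigl(S\cap B(a,R)\bigr)
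 \leq8e^RA\bigl(B(0,R)\bigr)I_r(S),
\]
and the lemma follows from \eqref{eq:S-E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no $c_k$ exists.  For each $n$, apply Lemma~\ref{lem:selection} with
$R=n$ and with $\eta$ sufficiently small.  We obtain functions $f_n$, with
associated sets $S_n$ and $E_n$, and points $a_n\in E_n$ such that
$d_n=1-|a_n|\to0$,
\begin{equation}\label{eq:small-area}
 f_n\in\Fk\bigl(B(a_n,n)\bigr),\qquad
 A\bigl(S_n\cap B(a_n,n)\bigr)\longrightarrow0.
\end{equation}
Put $\omega_n=a_n/|a_n|$ and
\[
 \phi_n(\zeta)=\omega_n(1+id_n\zeta),\qquad
 F_n=\frac{f_n\circ\phi_n}{(i\omega_nd_n)^k}.
\]
Then $\phi_n(i)=a_n$, $F_n^{(k)}=f_n^{(k)}\circ\phi_n$, and
\[
 \frac{\delta(\phi_n(\zeta))}{d_n}=\im\zeta-\frac{d_n|\zeta|^2}2
 \longrightarrow\im\zeta.
\]
Thus the pull-backs of the hyperbolic metric of $\D$ converge locally uniformly
to that of $\Hp$.  In particular, $\phi_n$ maps any given compact subset of $\Hp$
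into $B(a_n,n)$ for large $n$.

Since $a_n\in E_n$, the numbers $|F_n(i)|$ are bounded away from $0$ and
$\infty$, and $|F_n^{(k)}(i)|\leq1/2$ by \eqref{eq:normal-small}.  By the
theorems of Miranda and Hurwitz, a subsequence of $(F_n)$ converges locally
uniformly to some $F\in\Fk(\Hp)$.  We claim that, with $y=\im\zeta$,
\begin{equation}\label{eq:limit}
 y\left|\frac{F^{(k+1)}}{F^{(k)}-1}\right|
 \geq\exp\left(\psi\left(\log\frac{|F|}{y^k}\right)-K_1-2\right)
 \qquad\text{in }\Hp.
\end{equation}
If this failed at some point, then $\phi_n$ would map a fixed neighbourhood of
that point into $S_n$ for all large $n$ in the subsequence, contrary to
\eqref{eq:small-area}.  By \eqref{eq:psi}, inequality \eqref{eq:limit} implies
\eqref{eq:lower-bound} with $c=e^{-2K-K_1-2}$.  This contradicts
Proposition~\ref{prop:half-plane}.
\end{proof}

\section{Proof of Theorem~\ref{thm:meromorphic}}\label{sec:meromorphic}

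Hayman's argument \cite{Hayman1959} controls the simple poles by an auxiliary
function whose logarithmic derivative vanishes at them.  We add a function which
plays the same role at the double poles.

Let $f$ satisfy the hypotheses of Theorem~\ref{thm:meromorphic}, and assume that
$f$ is not rational.  Use \eqref{eq:Y} with $k=1$, and put
\[
 a=\frac{f'}f,\qquad B=\frac{f''}{f'-1},\qquad A=B'-\frac{B^2}2,
 \qquad \Phi=BA'+12A^2-4AB(B-2a).
\]
Here $A$ is the Schwarzian derivative of $f(z)-z$.  Since $f$ is not rational,
$AB\not\equiv0$.  Substituting $B'=A+B^2/2$ shows that
\begin{equation}\label{eq:Theta}
 \Phi=AB\,\frac{\Theta'}\Theta,
 \qquad\text{where}\quad
 \Theta=\frac{f^8AB^{12}}{(f'-1)^{10}}.
\end{equation}

\begin{lemma}\label{lem:poles}
The function $A$ is holomorphic at every simple pole of $f$, and
\[
 G=\frac{AB^2\Phi^2}{f^4}
\]
is holomorphic at every pole of $f$.
\end{lemma}

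\begin{proof}
Let $z_0$ be a pole of order $p$, and put $t=z-z_0$.  Both $a$ and $B$ have simple
poles at $z_0$.  Hence $A$ and $\Phi$ have poles of order at most $2$ and $4$.  If
$p\geq3$, then the order of $G$ at $z_0$ is at least $4p-2-2-8\geq0$.

If $p=1$, then $f'-1=ct^{-2}(1+O(t^2))$ with $c\ne0$, so $B=-2/t+O(t)$.  Thus $A$
and $B-2a$ are holomorphic, and $\Phi$ has at most a simple pole.  The order of
$G$ is at least $4-0-2-2=0$.

If $p=2$, write $f=ct^{-2}(1+2\beta t+O(t^2))$.  Then
\[
 a=-\frac2t+2\beta+O(t),\qquad
 B=-\frac3t+\beta+O(t),\qquad
 A=-\frac3{2t^2}+\frac{3\beta}t+O(1).
\]
Up to terms which are $O(t^{-2})$, we obtain
\[
 BA'=-\frac9{t^4}+\frac{12\beta}{t^3},\qquad
 12A^2=\frac{27}{t^4}-\frac{108\beta}{t^3},\qquad
 -4AB(B-2a)=-\frac{18}{t^4}+\frac{96\beta}{t^3}.
\]
Hence $\Phi=O(t^{-2})$, and the order of $G$ is at least $8-2-2-4=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meromorphic}]
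Put $\theta=\min\{1,Y|f|\}$, so that $\theta\leq Y\min\{1,|f|\}$.  We have
\[
 B=q_1,\qquad A=q_2-\tfrac32q_1^2,\qquad A'=q_3-4q_1q_2+3q_1^3,
 \qquad |a|\leq Y.
\]
By \eqref{eq:q-bound}, there is an absolute constant $C$ such that
\begin{equation}\label{eq:ABPhi}
 |B|\leq CY\theta,\qquad |A|\leq CY^2\theta,\qquad |\Phi|\leq CY^4\theta^2.
\end{equation}
Also, $T(r,f)=m(r,0,f)+O(1)$.

Suppose first that $\Phi\not\equiv0$.  Then $G\not\equiv0$, and
Lemma~\ref{lem:poles} shows that $G$ can have poles only at the finitely many
zeros of $f$ and $f'-1$.  By Jensen's formula, $\mean{\log|G|}_r$ is bounded below
as $r\to1^-$.  By \eqref{eq:ABPhi},
\[
 |G|\leq C'Y^{12}\frac{\theta^7}{|f|^4}
 \leq C'Y^{16}\theta^3\leq C'Y^{19}\min\{1,|f|\}^3.
\]
Taking logarithms and then means gives
\begin{equation}\label{eq:nineteen}
 T(r,f)\leq\frac{19}3\mean{\log Y}_r+O(1).
\end{equation}

Now suppose that $\Phi\equiv0$.  By \eqref{eq:Theta}, $\Theta$ is a nonzero
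constant.  Hence $|f'-1|^{10}=O(|f|^8Y^{14})$, and $1/|f|=O(Y^{7/4})$ at the
points where $|f'-1|\geq1/2$.  At the other points, $|f'|>1/2$ and so
$1/|f|\leq2Y$.  Thus \eqref{eq:nineteen} holds in this case too.
Lemma~\ref{lem:Y} and \eqref{eq:nineteen} prove part~(a).

Under the hypothesis of part~(b), the function $A$ has finitely many poles.
Since $|A|\leq CY^3\min\{1,|f|\}$, Jensen's formula gives
$T(r,f)\leq3\mean{\log Y}_r+O(1)$.  Another application of Lemma~\ref{lem:Y}
completes the proof.
\end{proof}

\appendix

\section{Construction of the example}\label{sec:example}

We prove Theorem~\ref{thm:example}.  As in the classical lacunary constructions,
we make a sequence of perturbations of rapidly increasing frequency.  Each stage
has two parts.  The first multiplies $f'-1$ by a zero-free function and leaves
$f$ almost unchanged.  The second multiplies $f'/f$ by a zero-free function and
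makes $\log|f|$ oscillate.  The oscillation lowers the mean of a concave function
of $\log|f|$, and this will force $|f|$ to be small on most of the circle.

Let $\T$ be the unit circle.  We write $\|\cdot\|$ and $\mean{\cdot}$ for the
supremum norm and the mean on $\T$, and we normalize arc length so that $\T$ has
measure $1$.  Let $\mathcal A$ be the class of functions holomorphic in $\D$ and
smooth on $\overline\D$.  For $1\leq\Lambda\leq e^M$, we say that $f$ has
\emph{type} $(\Lambda,M)$ if $f=e^p$ and $f'-1=e^h$, where $p,h\in\mathcal A$ and
\[
 \|p'\|,\|h'\|\leq\Lambda,\qquad
 \|\re p\|,\|\re h\|\leq M,\qquad
 u:=\log(\Lambda|f|)\geq0\ \text{ on }\T.
\]
We shall use Jackson's theorem: a real function on $\T$ with Lipschitz constant
$\ell$ is within $C\ell/N$ of a real trigonometric polynomial of degree at most
$N$.  All constants in this appendix are absolute.

\begin{lemma}\label{lem:step}
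There are constants $M_0$, $C_*\geq2$ and $c>0$ with the following property.  Let
$f=e^p$ have type $(\Lambda,M)$, where $M\geq M_0$.  Let $10^3\log M\leq R\leq M$,
and let $\mu$ be the measure of $\{z\in\T:u(z)\geq R+1\}$.  Then there is a
function $f_*=e^{p_*}$ of type $(\Lambda M^{17},C_*M)$ such that
\begin{equation}\label{eq:step-close}
 |p_*(z)-p(z)|\leq M|z|^{\Lambda M^2/2}\qquad(z\in\D)
\end{equation}
and, with $u_*=\log(\Lambda M^{17}|f_*|)$,
\begin{equation}\label{eq:step-mean}
 \mean{\log(u_*+R)}\leq\mean{\log(u+R)}+\frac{21\log M}R
 -\frac{c\mu}{\sqrt{\log M}}.
\end{equation}
\end{lemma}

\begin{proof}
Throughout the proof, $M$ is taken sufficiently large.

\medskip
\noindent\emph{Step 1.  Modification of $f'-1$.}
On $\T$ we have $|f'-1|\leq\Lambda|f|+1\leq2\Lambda|f|$.  Hence
\[
 \sigma=\log\frac{30\Lambda|f|}{|f'-1|}
\]
takes values in $[0,4M]$ and has Lipschitz constant at most $2\Lambda$.  Fix, once
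and for all, $\rho\in\mathcal A$ with $\rho(0)=0$, $\re\rho\leq1$ on $\T$, and
$\re\rho=1$ on the right half of $\T$.  Choose a Laurent polynomial
$\widetilde\sigma$ of degree at most $C\Lambda$, real on $\T$, with
$\|\widetilde\sigma-\sigma\|\,\|\rho\|\leq1$.  Put
\[
 \nu=\lceil\Lambda M^2\rceil,\qquad
 H(z)=\widetilde\sigma(z)\rho(z^\nu),\qquad
 \Gamma=\{z\in\T:\re z^\nu\geq0\}.
\]
Then $H\in\mathcal A$ has a zero of order at least $\nu/2$ at the origin,
$\|H\|\leq CM$, and $\|H'\|\leq CM\nu$.  Moreover, $\re H\leq\sigma+1$ on $\T$ and
$\re H\geq\sigma-1$ on $\Gamma$.  Define
\[
 h_1=h+H,\qquad f_1(z)=f(z)+\int_0^z(e^{h_1}-e^h)\dd\zeta,
\]
so that $f_1'-1=e^{h_1}$.

By the maximum principle, $|e^h/f|$ and $|e^{h_1}/f|$ are at most $30e\Lambda$ in
$\D$.  For $z\in\T$ and $0<r<1$ we have $|f(rz)|\leq r^{-\Lambda}|f(z)|$ and
$|H(rz)|\leq CMr^{\nu/2}$.  Hence
\[
 |e^{h_1}-e^h|(rz)\leq C\Lambda Mr^{\nu/2-\Lambda}|f(z)|,
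\]
and integration gives $\|f_1/f-1\|\leq C/M$.  Thus $f_1=e^{p_1}$, where
$\|p_1-p\|\leq C/M$ and $p_1-p$ vanishes to order at least $\nu/2$ at the origin.
Since $\Lambda|f|=e^u\geq1$ on $\T$, the bounds for $\re H$ give
\begin{equation}\label{eq:f1-size}
 |f_1'|\leq e^{u+5},\quad|p_1'|\leq100\Lambda\quad\text{on }\T,
 \qquad
 |f_1'|\geq e^u,\quad|p_1'|\geq\Lambda\quad\text{on }\Gamma.
\end{equation}
Using $p_1''=h_1'e^{h_1}/f_1-(p_1')^2$, we also have, for some constant
$C_1\geq1$,
\begin{equation}\label{eq:f1-derivatives}
 \|\re h_1\|\leq C_1M,\qquad\|h_1'\|\leq\Lambda M^4,\qquad
 \|p_1''\|\leq C\Lambda^2M^4.
\end{equation}

\medskip
\noindent\emph{Step 2.  Modification of the logarithmic derivative.}
On $\T$, put
\[
 U=u+R,\qquad
 \kappa=\min\left\{1,\left(\tfrac14U+1-\log^+|f_1'|\right)^+\right\},\qquad
 \tau=Ue^{-4C_1M\kappa}.
\]
Then $R\leq U\leq3M$, and $\log|f_1'|>U/4$ where $\kappa<1$.  By
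\eqref{eq:f1-size}, $\kappa=0$ on the set $\Gamma_0=\Gamma\cap\{u\geq R\}$.  Since
$|f_1''/f_1'|\leq2|h_1'|$ where $|f_1'|\geq1$, the function $\log\tau$ has
Lipschitz constant at most $C\Lambda M^5$.

Let
\[
 \Ei(\zeta)=\int_0^\zeta\frac{e^t-1}t\dd t
 =\sum_{m=1}^\infty\frac{\zeta^m}{m\cdot m!}.
\]
For $x>0$, comparison of coefficients gives
\begin{equation}\label{eq:Ei}
 \Ei(x)\leq x\Ei'(x)=e^x-1\leq(1+x)\Ei(x).
\end{equation}
Put $n=\lceil\Lambda M^{12}\rceil$, and define $\lambda>0$ on $\T$ by
\[
 \Ei(\lambda)=10^{-4}n\tau/\Lambda.
\]
By \eqref{eq:Ei}, we have $\lambda\leq14\log M$ and $|\log\lambda|\leq CM$, and
$\log\lambda$ has Lipschitz constant at most $C\Lambda M^5$.  Hence there is a
polynomial $s$ of degree $N\leq C\Lambda M^6$, with $s(0)$ real, such that
$\|\re s-\log\lambda\|\leq1/M$.  The standard bound for conjugate polynomials gives
$\|s\|\leq CM\log(N+2)\leq CM^2$.  By Bernstein's inequality,
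\[
 \|s'\|\leq\Lambda M^9,\qquad\|s''\|\leq\Lambda^2M^{15}.
\]
Put $\omega=z^ne^s$.  On $\T$ we have $|\omega|\leq15\log M$, and \eqref{eq:Ei}
gives $\frac12\leq\Ei(|\omega|)/\Ei(\lambda)\leq2$.

For $0\leq t\leq1$, define
\[
 P_t(z)=\int_0^zp_1'\,(e^{t\omega}-1)\dd\zeta,\qquad g_t=f_1e^{P_t}.
\]
Then $g_t'=f_1'e^{P_t+t\omega}$.  With $\varphi=zp_1'/(n+zs')$, integration by
parts gives
\[
 P_t=\varphi\,\Ei(t\omega)-\int_0^z\varphi'\,\Ei(t\omega)\dd\zeta.
\]
Here $\|\varphi'\|\leq C\Lambda^2M^4/n$.  For $z\in\T$ we have
$|\omega(rz)|\leq r^{n/2}|\omega(z)|$, and hence
$|\Ei(t\omega(rz))|\leq r^{n/2}\Ei(|\omega(z)|)$.  It follows that, on $\T$,
\begin{equation}\label{eq:P}
 P_t=\frac{zp_1'}n\,\Ei(t\omega)+O(\tau M^{-3}),
 \qquad |P_t|\leq\frac\tau{10}.
\end{equation}
Set $P=P_1$, $p_*=p_1+P$ and $f_*=g_1$.  Since $\|p_*-p\|\leq M$, Schwarz's lemma
gives \eqref{eq:step-close}.

\medskip
\noindent\emph{Step 3.  The type of $f_*$.}
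At a point of $\T$ where $\kappa<1$,
\begin{equation}\label{eq:active}
 \log|g_t'|\geq\frac U4-\frac U{10}-15\log M\geq1.
\end{equation}
At a point where $\kappa=1$, we have $\tau\leq3Me^{-4C_1M}$ and
$|\omega|\leq\Ei(|\omega|)\leq M^{12}\tau$.  By \eqref{eq:f1-derivatives},
\begin{equation}\label{eq:passive}
 |P_t|+|\omega|\leq e^{-3C_1M},\qquad|g_t'-f_1'|\leq\tfrac12|f_1'-1|.
\end{equation}
Thus $g_t'\ne1$ on $\T$ for every $t$.  Since $g_0'-1=e^{h_1}$, the argument
principle shows that $f_*'-1=e^{h_*}$ with $h_*\in\mathcal A$.

We have $\|p_*'\|=\|p_1'e^\omega\|\leq100\Lambda M^{15}$.  Also,
\[
 h_*'=\frac{e^{P+\omega}\bigl(f_1''+f_1'(P'+\omega')\bigr)}{f_*'-1},
 \qquad
 |P'|+|\omega'|\leq\Lambda M^{16}\min\{1,|\omega|\}\quad\text{on }\T.
\]
Using \eqref{eq:active} where $\kappa<1$ and \eqref{eq:passive} where $\kappa=1$,
we obtain $\|h_*'\|\leq C\Lambda M^{16}\leq\Lambda M^{17}$.  The same two
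estimates and \eqref{eq:P} show that $\|\re h_*\|$ and $\|\re p_*\|$ are at most
$C_*M$, where $C_*=C_1+1$.  Clearly $\Lambda M^{17}\leq e^{C_*M}$.  Finally,
\begin{equation}\label{eq:u-star}
 u_*=u+\re P+17\log M+O(1/M).
\end{equation}
This is positive where $\kappa=1$.  Where $\kappa<1$, estimate
\eqref{eq:f1-size} gives $u>U/4-5>|P|$, so it is positive there too.  Hence $f_*$
has the stated type.

\medskip
\noindent\emph{Step 4.  The mean.}
Put $X=\re P/U$, so that $|X|\leq1/10$.  By \eqref{eq:u-star} and the inequality
$\log(1+X)\leq X-X^2/4$,
\begin{equation}\label{eq:concavity}
 \log(u_*+R)\leq\log U+X-\frac{X^2}4+\frac{20\log M}R.
\end{equation}
Divide $\T$ into $n$ equal arcs.  On each arc, the functions $U$, $\log\tau$, $s$
and $zp_1'/\Lambda$ vary by $O(M^{-3})$.  If $z_0$ is any point of the arc, then
\eqref{eq:Ei} and \eqref{eq:P} give, on that arc,
\[
 X(z)=\re\bigl(\gamma\,\Ei(z^ne^{s(z_0)})\bigr)+O(M^{-2}),
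 \qquad\gamma=\frac{z_0p_1'(z_0)}{nU(z_0)}.
\]
Thus the mean of $X$ over the arc is $O(M^{-2})$, and the mean of $X^2$ is
\[
 \frac{|\gamma|^2}2\sum_{m=1}^\infty\left(\frac{x^m}{m\cdot m!}\right)^2
 +O(M^{-2}),\qquad x=|\omega(z_0)|.
\]
If the arc meets $\Gamma_0$, take $z_0\in\Gamma_0$.  Then $1\leq x\leq15\log M$
and $|\gamma|\Ei(x)\geq10^{-4}/2$.  By Stirling's formula, each of the numbers
$x^m/(m\cdot m!)$ with $x\leq m\leq x+\sqrt x$ is comparable to $e^xx^{-3/2}$,
while $\Ei(x)$ is comparable to $e^x/x$.  The mean of $X^2$ over this arc is
therefore at least $c'/\sqrt{\log M}$, for some constant $c'>0$.

It remains to estimate the measure of $\Gamma_0$.  Divide $\T$ into $\nu$ equal
arcs.  Every such arc which meets $\{u\geq R+1\}$ lies in $\{u\geq R\}$, and half
of it belongs to $\Gamma$.  So $\Gamma_0$ has measure at least $\mu/2$.  Taking
means in \eqref{eq:concavity} now proves \eqref{eq:step-mean}.
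\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $M_j=C_*^j$ and $R_j=j^{7/4}$.  Choose $j_0$ so that $M_j\geq M_0$ and
$10^3\log M_j\leq R_j\leq M_j$ for all $j\geq j_0$.  Let $\Lambda_{j_0}=1$ and
$\Lambda_{j+1}=\Lambda_jM_j^{17}$.  Then $\log\Lambda_j$ is comparable to $j^2$ for
large $j$.

Starting from $f_{j_0}\equiv1$ and applying Lemma~\ref{lem:step} with $R=R_j$, we
obtain functions $f_j=e^{p_j}$ of type $(\Lambda_j,M_j)$.  Put
$u_j=\log(\Lambda_j|f_j|)$, and let $\mu_j$ be the measure of
$\{u_j\geq R_j+1\}$.  By \eqref{eq:step-mean}, the nonnegative numbers
$\Psi_j=\mean{\log(u_j+R_j)}$ satisfy
\[
 \Psi_{j+1}\leq\Psi_j+Cj^{-3/4}-c''j^{-1/2}\mu_j
\]
with $c''>0$.  Hence $\sum_{j_0\leq j\leq J}j^{-1/2}\mu_j=O(J^{1/4})$, and so
$\liminf_{j\to\infty}\mu_j=0$.

Put $r_j=1-1/\Lambda_j$.  By \eqref{eq:step-close},
$|p_{i+1}-p_i|\leq M_ie^{-M_i^2/2}$ on $|z|\leq r_j$ for all $i\geq j$.  Thus
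$(p_j)$ converges locally uniformly to a holomorphic function $p$.  Since
$\|p_j'\|\leq\Lambda_j$, we have
\[
 |p(r_jz)-p_j(z)|\leq2\qquad(z\in\T)
\]
for large $j$.  The function $f=e^p$ has no zeros.  Since $f'(0)=0$, Hurwitz's
theorem gives $f'\ne1$.  Finally, $L(r_j)=\log\Lambda_j$ and
\[
 T(r_j,f)=m(r_j,0,f)+O(1)\geq(1-\mu_j)\bigl(L(r_j)-R_j-3\bigr)+O(1).
\]
Since $R_j=o(L(r_j))$, it follows that $\alpha(f)\geq1$.
\end{proof}

\end{document}
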